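\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{ass}{Assumption}

\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\H{\mathbb{H}}
\def\cC{\mathcal{C}}
\def\cW{\mathcal{W}}
\def\cF{\mathcal{F}}
\def\bK{\mathbf{K}}
\def\eps{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\title{Exact minimax risk for the estimation of a mixing density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Abstract}
A sample is drawn from a mixture whose mixing density lives on a known compact
interval. For mixtures of an exponential family with regular tails, we find the
asymptotic minimax mean integrated squared error, constant included, over
polynomial approximation classes of every order $\alpha>0$ and over Sobolev
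balls. In each model a single projection estimator attains all these risks. For
exponential mixtures, where only the order was known, the constant is expressed
by a complete elliptic integral. Gamma shape mixtures have the same asymptotic
risk, which closes a $\log\log n$ gap left by Rebafka and Roueff. We also prove
that their upper bound for compactly supported scale families is never sharp,
and we obtain the minimax rate for Beta scale mixtures.

\section{Continuous Mixtures}

Let $\{\pi_t,\,t\in[a,b]\}$ be a known family of probability densities with
respect to a measure $\zeta$. We observe i.i.d.\ variables $X_1,\dots,X_n$ with
density
\[
\pi_f(x)=\int_a^b f(t)\,\pi_t(x)\,dt
\]
and wish to recover the \emph{mixing density} $f$ in $\H=L^2[a,b]$. In many
classical models the mean integrated squared error (MISE) cannot decrease faster
than a power of $\log n$. Constants are then important, since gaining a fixed
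factor in the risk requires raising the sample size to a power.

For discrete exponential families, rates of convergence were obtained by Zhang
\cite{Z}, Loh and Zhang \cite{LZ} and Hengartner \cite{H}. Roueff and Ryd\'en
\cite{RR05} developed a general theory of projection estimators for discrete
mixtures and found the exact asymptotic constant in the Poisson case. Lee and
Kennedy \cite{LK} recently determined the pointwise rates for binomial mixtures.
In deconvolution, Meister \cite{M} showed that a compact support improves the
rates. Exact constants for supersmooth noise are known on the circle \cite{E}
and on the line \cite{BT}, where the Fourier transform diagonalizes the problem.
For the Laplace transform of functions on $[a,b]$, Lederman and Steinerberger
\cite{LS} proved stability estimates which are sharp up to constants.

The closest work is that of Rebafka and Roueff \cite{RR}. They consider classes
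of functions which can be approximated within $Cm^{-\alpha}$ by (transformed)
polynomials of degree less than $m$. For exponential mixtures they bound the MISE
of a Legendre estimator by $C^2(A\log n)^{-2\alpha}(1+o(1))$, for $A$ below an
explicit threshold. For $\alpha>1$ they prove a lower bound of the same order,
with an unspecified constant (their Theorems 1 and 4). For Gamma shape mixtures
their upper and lower bounds are of orders $(\log n/\log\log n)^{-2\alpha}$ and
$(\log n)^{-2\alpha}$. For compactly supported scale families they reach
$(\log n)^{-2\alpha}$ and ask whether this is sharp.

In this paper we compute the minimax risk up to a factor $1+o(1)$, for all
$\alpha>0$, and attain it with an estimator which does not depend on the class.
The result (Theorem~\ref{th:main}) covers all exponential families with a
log-concave base density, many others, and power series families with a finite
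radius of convergence. For example, on the class defined by ordinary polynomials,
exponential mixtures and Gamma shape mixtures both have minimax risk
\[
(1+o(1))\;C^2\left(\frac{4\,\bK\big(\frac{a}{2b-a}\big)}
{\sqrt{2-a/b}\;\log n}\right)^{2\alpha},\qquad
\bK(\mu)=\int_0^{\pi/2}\frac{d\theta}{\sqrt{1-\mu^2\sin^2\theta}}\;.
\]
We also answer the question on scale families: their minimax risk is always
$o((\log n)^{-2\alpha})$, and it is of order $n^{-\alpha/(\alpha+2k)}$ for
mixtures of Beta $B(1,k)$ distributions.

Several ingredients are borrowed. Projection estimators, and two-point bounds
with a perturbation orthogonal to the projection space, come from
\cite{RR05,RR}. That the bias determines the constant is familiar from
\cite{E,BT}. Transplanting polynomials by a conformal map is a classical device
of approximation theory, see \cite{Er,HT}. What we add is the choice of the
domain which is exactly right for the statistical problem, and a local comparison
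of frequencies which gives the constant on classes unrelated to the estimator.

Section~\ref{sec:method} defines the estimator and the models.
Sections~\ref{sec:upper} and~\ref{sec:lower} prove matching upper and lower
bounds under two general assumptions, which are verified for exponential families
in Section~\ref{sec:exp}. Scale families are treated in Section~\ref{sec:scale}.
Two approximation lemmas are postponed to the Appendix.

\section{Estimation Method}\label{sec:method}

We write $\|\cdot\|$ and $\dist$ for the norm and distance of $\H$, and $\H_1$
for the set of probability densities in $\H$. We put
$\pi_t(g)=\int g\pi_t\,d\zeta$ and $\bar\pi=\int_a^b\pi_t\,dt$, and we use the
notation $\pi_h$ also for signed $h$. By convention $0/0=0$. The letter $K$
denotes positive constants which may change from line to line. They do not depend
on $n$, on $f$ or on any degree. Finally $O(N^{-\infty})$ means $O(N^{-p})$ for
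every $p$.

\subsection{Projection Estimator}
A \emph{chart} is a $C^\infty$ diffeomorphism $\psi:[a,b]\to[-1,1]$. Let $T_j$ be
the Chebyshev polynomials. The function $T_j(\psi)=\cos(j\arccos\psi)$ oscillates
near $t$ with frequency $j\omega_\psi(t)$, where
\[
\omega_\psi=|\psi'|\big/\sqrt{1-\psi^2}\;.
\]
For two charts $\psi$ and $\tau$, the ratio $\omega_\psi/\omega_\tau$ extends to a
positive continuous function on $[a,b]$. Given a positive $w\in C^\infty[a,b]$,
set
\[
\varphi_j=w\,T_j(\psi)\;,\qquad
U_N=U_N(\psi,w)=\mathrm{span}(\varphi_0,\dots,\varphi_{N-1})\;.
\]

\begin{ass}\label{ass:U}
There are a chart $\psi$, a weight $w$, real numbers $N_n\to\infty$, integers
$m_n\sim N_n$ and real functions $g_{j,n}$ such that
\[
\max_{j<m_n}\ \sup_{t\in[a,b]}\Big\{|\pi_t(g_{j,n})-\varphi_j(t)|
+n^{-1}\pi_t(g_{j,n}^2)\Big\}=O(N_n^{-\infty})\;.
\]
\end{ass}

The estimator $\hat f_n$ is the element of $U_{m_n}$ defined by
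\begin{equation}\label{eq:est}
\langle\hat f_n,\varphi_j\rangle=\frac1n\sum_{i=1}^n g_{j,n}(X_i)\;,
\qquad 0\le j<m_n\;.
\end{equation}
We call $\Lambda_n(t)=N_n\,\omega_\psi(t)$ its \emph{resolution} at $t$.

\subsection{Examples}\label{sec:ex}
Our main result concerns three types of exponential families. In the first two,
$\zeta$ is the Lebesgue measure on $\R$ and
\[
\pi_t(x)=e^{tx-\kappa(t)}q(x)\;,\qquad t_-<a<b<t_+\;,
\]
where $(t_-,t_+)$ is the interior of $\{t:\int e^{tx}q(x)\,dx<\infty\}$.
\begin{enumerate}[(A)]
\item $(t_-,t_+)\ne\R$. If $t_\pm$ is finite, then $\log q(x)=-t_\pm x+o(|x|)$ as
$x\to\pm\infty$. If both are finite, $1/q$ is locally bounded.
\item $(t_-,t_+)=\R$ and $q$ is log-concave.
\item $\zeta$ is the counting measure on $\{0,1,\dots\}$ and
$\pi_t(x)=q(x)t^x/Z(t)$, where $q>0$, $q(x)^{1/x}\to1/t_+$ and
$0\le a<b<t_+<\infty$.
\end{enumerate}
Every log-concave $q$ falls under (A) or (B). The Gaussian location family is of
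type (B) and the negative binomial family of type (C).

We now choose $\psi$ and $N_n$. Let $E_\rho$ be the interior of the ellipse with
foci $\pm1$ whose semi-axes sum to $\rho>1$, so that $|T_j|\le\rho^j$ on $E_\rho$.
In case (A) put
\[
\Omega=\{z:\sigma_-<\Re z<\sigma_+\}\;,\qquad
\sigma_-=\frac{t_-+a}2\;,\quad\sigma_+=\frac{t_++b}2\;,
\]
and in case (C) put $\Omega=\{z:|z|<\sqrt{bt_+}\}$. There is a conformal map
$\Phi$ of $\Omega\setminus[a,b]$ onto an annulus $1<|\Phi|<\rho$, such that the
slit corresponds to the unit circle and $\Phi(\bar z)=\overline{\Phi(z)}$. The
boundary values of $\Phi$ on the two sides of the slit are reciprocal. Hence
$\psi=(\Phi+1/\Phi)/2$ extends to a conformal map of $\Omega$ onto $E_\rho$, whose
restriction to $[a,b]$ is a chart. We take this chart and
\begin{equation}\label{eq:NA}
N_n=\frac{\log n}{2\log\rho}\;.
\end{equation}
Thus $\Lambda_n$ is $\frac12\log n$ times the normal derivative, along $[a,b]$, of
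the harmonic measure of $\partial\Omega$ in $\Omega\setminus[a,b]$.

In case (B), let $\ell_n$ be the length of the interval $\{q\ge n^{-1}\sup q\}$. We
take $\psi$ affine and
\begin{equation}\label{eq:NB}
N_n=\frac{\log n}{2\log(\ell_n^{-1}\log n)}\;.
\end{equation}
The weight $w$ and the functions $g_{j,n}$ are constructed in
Section~\ref{sec:exp}.

The following examples are numbered as in \cite{RR}. In the first three, $a>0$.

\smallskip\noindent\textit{Example 1. Exponential Mixture.} Here
$\pi_t(x)=te^{-tx}$ for $x>0$. The variable $-X$ follows a model of type (A) with
$q=\mathbf 1_{(-\infty,0]}$ and $(t_-,t_+)=(0,\infty)$.

\smallskip\noindent\textit{Example 2. Gamma Shape Mixture.} Here
$\pi_t(x)=x^{t-1}e^{-x}/\Gamma(t)$ for $x>0$. The variable $\log X$ follows a model
of type (A) with $q(x)=\exp(-e^x)$ and again $(t_-,t_+)=(0,\infty)$.

\smallskip\noindent\textit{Example 3. Beta Scale Mixture.} Here
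$\pi_t(x)=kt^{-k}(t-x)^{k-1}$ for $0<x<t$, where $k\ge1$ is an integer.

\smallskip\noindent\textit{Example 4. Exponential Location Mixture.} Here
$\pi_t(x)=e^{-(x-t)}$ for $x>t$.

\section{Analysis of the Projection Estimator}\label{sec:upper}

\subsection{MISE and Approximation Classes}
Under Assumption~\ref{ass:U} only the approximation error matters.

\begin{prop}\label{prop:mise}
Under Assumption~\ref{ass:U}, uniformly in $f\in\H_1$,
\[
\E_f\|\hat f_n-f\|^2=\dist(f,U_{m_n})^2+O(N_n^{-\infty})\;.
\]
\end{prop}
\begin{proof}
Let $u$ be the difference between $\hat f_n$ and the projection of $f$ on
$U_{m_n}$. By \eqref{eq:est}, and since $f$ is a probability density,
\[
\E_f\langle u,\varphi_j\rangle^2\le\sup_t|\pi_t(g_{j,n})-\varphi_j(t)|^2
+n^{-1}\sup_t\pi_t(g_{j,n}^2)=O(N_n^{-\infty})\;.
\]
Lemma~\ref{lem:approx}(i) gives $\E_f\|u\|^2=O(N_n^{-\infty})$, and we conclude by
Pythagoras' theorem.
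\end{proof}

Let $\tau$ be any chart, and let $V_m^\tau=U_m(\tau,|\tau'|^{1/2})$. For
$\alpha>0$ and an integer $s\ge1$, define
\begin{align*}
\cC_\tau(\alpha,C)&=\{f\in\H:\ \|f\|\le C,\
\dist(f,V_m^\tau)\le Cm^{-\alpha}\text{ for all }m\ge1\}\;,\\
\cW(s,C)&=\{f\in H^s[a,b]:\ \|f^{(s)}\|\le C\}\;.
\end{align*}
The classes used in the examples of \cite{RR} are the $\cC_\tau(\alpha,C)$ with
$\tau$ an affine function of $e^{-t}$ (their Example 1(a)), of $1/t$ (Example
1(b)) or of $t$ (Examples 2--4). In the last case we write $\cC(\alpha,C)$ and
$V_m$.

Let $C_\tau(\alpha)$ be the infimum of the radii $C$ for which $\cC_\tau(\alpha,C)$
contains a density. It equals $(b-a)^{-1/2}$ when $\tau$ is affine. We call
\emph{admissible} the classes $\cC_\tau(\alpha,C)$ with $C>C_\tau(\alpha)$ and
$\cW(s,C)$ with $C>0$, and we attach to them the quantities
\begin{equation}\label{eq:rn}
r_n(\cC_\tau(\alpha,C))=C^2\Big(\inf_{(a,b)}\frac{\Lambda_n}{\omega_\tau}
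\Big)^{-2\alpha},\qquad
r_n(\cW(s,C))=C^2\Big(\inf_{(a,b)}\Lambda_n\Big)^{-2s}.
\end{equation}
The maximal and minimax risks over a class $\cF$ are
\[
R_n(\hat f,\cF)=\sup_{f\in\cF\cap\H_1}\E_f\|\hat f-f\|^2\;,\qquad
R_n(\cF)=\inf_{\hat f}R_n(\hat f,\cF)\;,
\]
where the infimum runs over all estimators.

\subsection{Upper Bound of the MISE}

\begin{theo}\label{th:upper}
Under Assumption~\ref{ass:U}, every admissible class $\cF$ satisfies
$R_n(\hat f_n,\cF)\le(1+o(1))\,r_n(\cF)$.
\end{theo}
\begin{proof}
Fix $\eps\in(0,1)$. Let first $f\in\cC_\tau(\alpha,C)$. Put
$\gamma=\inf\omega_\psi/\omega_\tau$ and $m=\lfloor(1-\eps)\gamma m_n\rfloor$. The
projection of $f$ on $V_m^\tau$ is $\sum_{k<m}c_k|\tau'|^{1/2}T_k(\tau)$, with
$|c_k|\le Km$ by Lemma~\ref{lem:approx}(i). By Lemma~\ref{lem:approx}(ii), each
term lies within $O(N_n^{-\infty})$ of $U_{m_n}$. Hence
\[
\dist(f,U_{m_n})\le Cm^{-\alpha}+O(N_n^{-\infty})\;.
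\]

Let now $f\in\cW(s,C)\cap\H_1$. Denote by $D$ the Fourier transform of
$f^{(s)}\mathbf 1_{[a,b]}$, and set
\[
F_\Xi(t)=\frac1{2\pi}\int_{|\xi|>\Xi}D(\xi)(i\xi)^{-s}e^{i\xi t}\,d\xi\;.
\]
Then $\|F_\Xi\|\le C\Xi^{-s}$ by Plancherel's theorem. Take
$\Xi=(1-\eps)m_n\inf\omega_\psi$ and write $f=(f-F_1)+(F_1-F_\Xi)+F_\Xi$. The first
term is bounded in $L^1[a,b]$, and its $s$-th derivative is
$(2\pi)^{-1}\int_{-1}^1D(\xi)e^{i\xi t}d\xi$. It therefore stays in a bounded
subset of $C^\infty[a,b]$. The second term is a superposition of functions
$e^{i\xi t}$, $|\xi|\le\Xi$, with bounded total weight. Parts (ii) and (iii) of
Lemma~\ref{lem:approx} give
\[
\dist(f,U_{m_n})\le C\Xi^{-s}+O(N_n^{-\infty})\;.
\]
Both bounds are uniform in $f$. Apply Proposition~\ref{prop:mise} and let
$\eps\to0$.
\end{proof}

\section{Lower Bound of the Minimax Risk}\label{sec:lower}

\subsection{A Two-Point Bound}
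We use the following standard form of Le Cam's inequality.

\begin{lem}\label{lem:two}
Let $f_0\in\H_1$ and $f_\pm\in\cF\cap\H_1$. If
$\int(\pi_{f_\pm}-\pi_{f_0})^2/\pi_{f_0}\,d\zeta\le\delta/n$ for both signs, then
$R_n(\cF)\ge\frac14\|f_+-f_-\|^2\big(1-\sqrt{e^\delta-1}\big)$.
\end{lem}
\begin{proof}
Let $P_\pm$ and $P_0$ be the laws of the sample. The chi-square divergence of
$P_\pm$ from $P_0$ is at most $e^\delta-1$, so
$\int\min(dP_+,dP_-)\ge1-\sqrt{e^\delta-1}$. Integrate the inequality
$\|\hat f-f_+\|^2+\|\hat f-f_-\|^2\ge\frac12\|f_+-f_-\|^2$ against
$\frac12\min(dP_+,dP_-)$.
\end{proof}

\subsection{Application to the Admissible Classes}
The next assumption says that the sample carries no information beyond the
resolution $\Lambda_n$.

\begin{ass}\label{ass:L}
For every $\eps>0$ and $N=\lceil(1+\eps)N_n\rceil$,
\[
\sup\Big\{\int\pi_h^2/\bar\pi\,d\zeta\ :\ h\perp U_N,\ \|h\|\le1\Big\}=o(1/n)\;.
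\]
\end{ass}

\begin{theo}\label{th:lower}
If Assumption~\ref{ass:L} holds for some $\psi$, $w$ and $N_n\to\infty$, then
every admissible class $\cF$ satisfies $R_n(\cF)\ge(1+o(1))\,r_n(\cF)$.
\end{theo}
\begin{proof}
The perturbation will oscillate slightly faster than $\Lambda_n$, near a point
where the infimum in \eqref{eq:rn} is almost attained. Fix $\eps\in(0,1)$, and put
$N=\lceil(1+\eps)N_n\rceil$ and $M=\lceil(1+\eps)N\rceil$. Let
$\chi\in C_c^\infty(a,b)$ satisfy $\|\chi\|^2=2$, let $u$ be the projection of
$\chi T_M(\psi)$ on $U_N$, and set
\[
h=\chi T_M(\psi)-u\;,\qquad\bar h=\int_a^bh(t)\,dt\;.
\]
The substitution $\psi(t)=\cos\theta$ gives
$\langle u,\varphi_j\rangle=\int_0^\pi B(\theta)\cos M\theta\cos j\theta\,d\theta$
for $j<N$, with a fixed $B\in C_c^\infty(0,\pi)$. This is $O(N^{-\infty})$ because
$M-j\ge\eps N$. By Lemma~\ref{lem:approx}(i), $u$ and each of its derivatives are
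uniformly $O(N^{-\infty})$. In particular $\|h\|_\infty\le K$, and $\|h\|\to1$ by
the Riemann--Lebesgue lemma. As $h\perp U_N$, Assumption~\ref{ass:L} gives
$\int\pi_h^2/\bar\pi=o(1/n)$. By the Cauchy--Schwarz inequality,
$\bar h=\int\pi_h\,d\zeta\to0$.

Let $f_0$ be a smooth positive density on $[a,b]$ and let $0<\delta_n\to0$. For
large $n$,
\[
f_\pm=f_0\pm\delta_n(h-\bar hf_0)
\]
are densities, and $\|f_+-f_-\|\sim2\delta_n$. Since $\pi_{f_0}\ge\bar\pi/K$,
\[
\int\frac{(\pi_{f_\pm}-\pi_{f_0})^2}{\pi_{f_0}}\,d\zeta
\le\delta_n^2\int\frac{\pi_h^2}{\pi_{f_0}}\,d\zeta=o(1/n)\;.
\]
Lemma~\ref{lem:two} yields $R_n(\cF)\ge(1+o(1))\delta_n^2$, provided that
$f_\pm\in\cF$. It remains to choose $f_0$, $\chi$ and $\delta_n$.

Let $\cF=\cC_\tau(\alpha,C)$ and $\gamma=\inf\omega_\psi/\omega_\tau$. By
Lemma~\ref{lem:f0} we may take $f_0\in\cC_\tau(\alpha,C')$ with $C'<C$. Take $\chi$
supported where $\omega_\psi/\omega_\tau\le(1+\eps)\gamma$, and put
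\[
m_*=\lceil(1+\eps)^2\gamma M\rceil\;,\qquad\delta_n=(1-\eps)Cm_*^{-\alpha}\;.
\]
For $m\ge m_*$ we have $M\omega_\psi\le(1+\eps)^{-1}m\omega_\tau$ on the support of
$\chi$. We apply Lemma~\ref{lem:approx}(ii), with the two charts exchanged, to
$\chi T_M(\psi)$ and to $u$. It gives $\dist(h,V_m^\tau)=O(m^{-\infty})$ for
$m\ge m_*$, uniformly in $n$. For $m<m_*$ we use $\dist(h,V_m^\tau)\le\|h\|$. Thus,
for large $n$,
\[
\delta_n\dist(h,V_m^\tau)\le(1-\eps/2)Cm^{-\alpha}\quad\text{for all }m\ge1\;.
\]
Since $f_0$ is smooth, there is an $m_0$ such that
$2\dist(f_0,V_m^\tau)\le(\eps/2)Cm^{-\alpha}$ for $m\ge m_0$. So $f_\pm$ satisfies
the constraints of index $m\ge m_0$ in the definition of $\cF$. The finitely many
other constraints hold for large $n$, because $f_\pm\to f_0$ in $\H$ and $C'<C$.
As $m_*\sim(1+\eps)^4\gamma N_n$, the claim follows by letting $\eps\to0$.

Let $\cF=\cW(s,C)$ and $\omega_*=\inf\omega_\psi$. Take $f_0$ uniform and $\chi$
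supported where $\omega_\psi\le(1+\eps)\omega_*$. We have
$h^{(s)}=\chi\,(M\omega_\psi)^s\cos(M\arccos\psi+c)+O(M^{s-1})$ with $c$ constant.
Hence $\|h^{(s)}\|\le(1+o(1))((1+\eps)M\omega_*)^s$. We may therefore take
$\delta_n=(1-\eps)C((1+\eps)M\omega_*)^{-s}$, and again let $\eps\to0$.
\end{proof}

\section{Exact Minimax Risk for Exponential Families}\label{sec:exp}

\subsection{Main Result}

\begin{theo}\label{th:main}
Consider a model of type (A), (B) or (C), with $\psi$ and $N_n$ as in
Section~\ref{sec:ex}. Then Assumptions~\ref{ass:U} and~\ref{ass:L} hold with a
common weight $w$. Consequently the estimator $\hat f_n$, which depends on the
model only, satisfies
\[
R_n(\hat f_n,\cF)\sim R_n(\cF)\sim r_n(\cF)\qquad(n\to\infty)
\]
for every admissible class $\cF$, where $r_n$ is given by \eqref{eq:rn}.
\end{theo}

\begin{proof}
By Theorems~\ref{th:upper} and~\ref{th:lower}, it suffices to check the two
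assumptions. We use Bernstein's theorem \cite[Theorem 8.2]{T}: a function
holomorphic and bounded by $1$ in $E_\varrho$ is within
$2\varrho^{1-N}/(\varrho-1)$, on $[-1,1]$, of a polynomial of degree less than $N$.
In each case we shall have $\pi_t(x)=q(x)w(t)B_x(t)$ with $B_x$ holomorphic. If
$h\perp U_N$ and $\|h\|\le1$, we may subtract such a polynomial in $\psi$ from
$B_x$ without changing $\pi_h(x)$. Hence
\begin{equation}\label{eq:bern}
|\pi_h(x)|\le K\,q(x)\,\frac{\varrho^{1-N}}{\varrho-1}\,
\sup_{\psi^{-1}(E_\varrho)}|B_x|\;.
\end{equation}
In cases (A) and (B) we also have, with $e(x)=\max(e^{ax},e^{bx})$,
\begin{equation}\label{eq:env}
\pi_t(x)\le Kq(x)e(x)\;,\qquad\bar\pi(x)\ge\frac{q(x)e(x)}{K(1+|x|)}\;.
\end{equation}

\smallskip\noindent\textit{Case (A).} By symmetry we may assume that $t_-$ is
finite. If $t_+=\infty$, choose $x_0\le0$ such that $1/q$ is locally bounded on
$(-\infty,x_0]$. Otherwise let $x_0=0$. Put
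\[
W(z)=\frac{e^{x_0z}}{(z-\sigma_-+1)^2}\;,\qquad w=We^{-\kappa}\;,\qquad
B_x(z)=\frac{e^{zx}}{W(z)}\;.
\]
For $\sigma\in(\sigma_-,\sigma_+)$ define
\[
G_j(x)=\frac1{2\pi i}\int_{\Re z=\sigma}W(z)\,T_j(\psi(z))\,e^{-zx}\,dz\;.
\]
This function is real, and it does not depend on $\sigma$ by Cauchy's theorem. It
satisfies $|G_j(x)|\le\rho^je^{\sigma(x_0-x)}$. Letting $\sigma\to\sigma_\pm$, we get
$|G_j(x)|\le K\rho^je^{-\sigma_-x}$ for $x\le0$. We also get
$|G_j(x)|\le K\rho^je^{-\sigma_+x}$ for $x>0$ if $t_+<\infty$, and $G_j=0$ on
$(x_0,\infty)$ if $t_+=\infty$. By Fourier inversion,
$\int G_j(x)e^{tx}dx=W(t)T_j(\psi(t))$ for $t\in[a,b]$.

For $j<N$ let $g_j^N=G_j\mathbf 1_{[-DN,DN]}/q$. Since $\sigma_-<a<b<\sigma_+$, we
can fix $D$ so large that
\begin{equation}\label{eq:bias}
\sup_t|\pi_t(g_j^N)-\varphi_j(t)|\le Ke^{-N}\;.
\end{equation}
As $2\sigma_--a=t_-$ and $2\sigma_+-b=t_+$, the function $G_j^2e$ is at most
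$K\rho^{2N}e^{-t_\pm x}$ on the half-line $\pm x>0$, wherever it does not vanish.
By \eqref{eq:env} and the tail condition in (A),
\begin{equation}\label{eq:var}
v_N:=\max_{j<N}\sup_t\pi_t\big((g_j^N)^2\big)
\le K\max_{j<N}\int_{-DN}^{DN}\frac{G_j^2\,e}{q}\,dx\le\rho^{2N}e^{o(N)}\;.
\end{equation}
Let $m_n$ be the largest integer $N\le N_n$ with $v_Ne^{\sqrt N}\le n$. Then
$m_n\sim N_n$ by \eqref{eq:NA}, and Assumption~\ref{ass:U} holds with
$g_{j,n}=g_j^{m_n}$.

For Assumption~\ref{ass:L}, fix $\varrho<\rho$ with $\varrho^{1+\eps}>\rho$. The set
$\psi^{-1}(E_\varrho)$ is relatively compact in $\Omega$. On it we thus have
$|B_x|\le K\max(e^{\sigma'x},e^{\sigma''x})$, for some $\sigma'\in(\sigma_-,a)$ and
$\sigma''\in(b,\sigma_+)$. By \eqref{eq:bern} and \eqref{eq:env},
\[
\int\frac{\pi_h^2}{\bar\pi}\le K\varrho^{-2N}\int(1+|x|)
\max\big(e^{(2\sigma'-a)x},e^{(2\sigma''-b)x}\big)\,q(x)\,dx\;.
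\]
The last integral is finite, since $2\sigma'-a$ and $2\sigma''-b$ belong to
$(t_-,t_+)$. Moreover $\varrho^{-2N}=o(1/n)$ for $N\ge(1+\eps)N_n$.

\smallskip\noindent\textit{Case (C).} Take $w=1/Z$ and $B_x(z)=z^x$, and write
$T_j(\psi(z))=\sum_xG_j(x)z^x$. Cauchy's estimates give
$|G_j(x)|\le\rho^j(bt_+)^{-x/2}$. Put $g_j^N=G_j\mathbf 1_{[0,DN]}/q$. Then
\eqref{eq:bias} holds for large $D$ because $b<t_+$, and
\[
v_N\le K\rho^{2N}\sum_{x\le DN}t_+^{-x}/q(x)\le\rho^{2N}e^{o(N)}\;.
\]
Assumption~\ref{ass:U} follows as before. With the same $\varrho$ as above, we have
$|B_x|\le\sigma^x$ on $\psi^{-1}(E_\varrho)$ for some $\sigma<\sqrt{bt_+}$. Also
$\bar\pi(x)\ge q(x)b^x/(K(1+x))$. Hence
\[
\sum_x\frac{\pi_h(x)^2}{\bar\pi(x)}\le
K\varrho^{-2N}\sum_x(1+x)q(x)(\sigma^2/b)^x=o(1/n)\;.
\]

\smallskip\noindent\textit{Case (B).} Take $w=e^{-\kappa}$ and $B_x(z)=e^{zx}$.
After translating $x$ and rescaling $q$, we may assume $q(0)=\sup q=1$. Put
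$\lambda=\log n$ and $L=\lambda/\ell_n$, so that $N_n=\lambda/(2\log L)$. We have
$L\le K\lambda$, because $\ell_n$ is nondecreasing. Moreover $L\to\infty$, for
otherwise concavity would give $q(x)\ge e^{-K|x|}$ on a half-line, and
$(t_-,t_+)\neq\R$. Concavity of $\log q$ also shows the following two facts.
\begin{itemize}
\item $q(x)\le e^{-L|x|}$ for $|x|>\ell_n$.
\item $q\ge e^{-\lambda/\log L}=e^{-2N_n}$ on an interval $I$ with an endpoint at
$0$ and length $d=\ell_n/(2\log L)=N_n/L$.
\end{itemize}

Apply \eqref{eq:bern} with $\varrho=L/\log L$. By the first fact, and since
$\varrho\ell_n=o(\lambda)$ and $\varrho=o(L)$,
\[
\int\frac{\pi_h^2}{\bar\pi}\le K\varrho^{-2N}\int e^{K\varrho|x|}q(x)\,dx
\le\varrho^{-2N}n^{o(1)}\le n^{-1-\eps+o(1)}\;.
\]
This is Assumption~\ref{ass:L}.

Let now $N_n/2\le m\le N_n$ and $j<m$. Write $T_j(\psi(t))=\sum_{i<m}p_it^i$, with
$|p_i|\le K^m$. Expanding in Legendre polynomials and rescaling, we see that a
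polynomial $P$ of degree less than $2m$ satisfies
$|P^{(i)}(0)|\le K^m\,i!\,d^{-i-1/2}\|P\|_{L^2(I)}$. For $i<m$ we have
$i!\,d^{-i}\le L^m$. On these polynomials, the linear form
$P\mapsto\sum_{i<m}p_iP^{(i)}(0)$ is therefore represented by some $G\in L^2(I)$ of
norm at most $d^{-1/2}(KL)^m$. Expanding $e^{tx}$ in powers of $x$, we obtain
\[
\Big|\int_IG(x)e^{tx}dx-T_j(\psi(t))\Big|
\le(KL)^m\sum_{i\ge2m}\frac{(Kd)^i}{i!}\le(K/L)^m\;,\qquad t\in[a,b]\;,
\]
where we used $d/m\le2/L$. Put $g=G\mathbf 1_I/q$. By the second fact, and since
$d\le m$ and $1/d\le K\log L\le K^m$,
\[
\pi_t(g^2)\le Ke^{Kd+2N_n}d^{-1}(KL)^{2m}\le(K_0L)^{2m}
\]
for a constant $K_0\ge1$. The choice $m_n=\lfloor\lambda/(2\log(K_0L)+1)\rfloor$
gives $m_n\sim N_n$ and $\pi_t(g^2)\le ne^{-m_n}$. This is
Assumption~\ref{ass:U}.
\end{proof}

\begin{remark}
In the Gaussian location model, $\ell_n\asymp\sqrt{\log n}$. Hence
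$R_n(\cC(\alpha,C))\sim C^2(\log n/\log\log n)^{-2\alpha}$, the same expression as
in the Poisson case \cite{RR05}.
\end{remark}

\begin{remark}
In case (A), the verification of Assumption~\ref{ass:L} did not use the tail
condition. The lower bound thus holds for every base density with
$(t_-,t_+)\ne\R$. We do not determine the minimax risk when the tails of $q$ are
irregular.
\end{remark}

\subsection{Exponential and Gamma Shape Mixtures}

\begin{cor}\label{cor:exp}
In Examples 1 and 2, let $\bK=\bK(a/(2b-a))$. Then
\begin{equation}\label{eq:Lambda}
\Lambda_n(t)=\frac{(2b-a)\log n}{4\bK\sqrt{t(t-a)(b-t)(t+b-a)}}\;.
\end{equation}
For all $\alpha>0$, $C>C_\tau(\alpha)$, and for all $s\ge1$, $C>0$, respectively,
\[
R_n(\cC_\tau(\alpha,C))\sim\frac{C^2}{(A_\tau\log n)^{2\alpha}}\;,\qquad
R_n(\cW(s,C))\sim C^2\Big(\frac{2b(b-a)\bK}{(2b-a)\log n}\Big)^{2s},
\]
and $\hat f_n$ attains these risks. When $\tau$ is an affine function of $t$, of
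$1/t$ or of $e^{-t}$, the constant $A_\tau$ equals, in this order,
\[
\frac{\sqrt{2-a/b}}{4\bK}\;,\qquad\frac{2-a/b}{4\bK}\;,\qquad
\frac{2b-a}{4\bK}\inf_{a<t<b}
\sqrt{\frac{(e^{t-a}-1)(1-e^{t-b})}{t(t-a)(b-t)(t+b-a)}}\;.
\]
\end{cor}
\begin{proof}
In both examples $\Omega=\{\Re z>a/2\}$. Let $\mu=a/(2b-a)$ and
$\bK'=\bK(\sqrt{1-\mu^2})$. With Jacobi's elliptic function,
$z=\frac a2(1+\mathrm{sn}(v,\mu))$ maps the rectangle $0<\Re v<\bK$,
$|\Im v|<\bK'$ conformally onto $\Omega\setminus[a,\infty)$. The right side of the
rectangle goes to $[a,b]$, the left side to $\partial\Omega$, and the horizontal
sides to $[b,\infty)$. Hence
\[
\Phi=e^{\pi(\bK-v)/\bK'}\;,\qquad\log\rho=\pi\bK/\bK'\;,\qquad
\omega_\psi=(\pi/\bK')\,|dv/dt|\;.
\]
The equation $(\mathrm{sn}')^2=(1-\mathrm{sn}^2)(1-\mu^2\mathrm{sn}^2)$ gives
\[
|dv/dt|=(b-a/2)\big/\sqrt{t(t-a)(b-t)(t+b-a)}\;,
\]
and \eqref{eq:Lambda} follows. For the three charts, $\omega_\tau^{-2}$ equals
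\[
(t-a)(b-t)\;,\qquad t^2(t-a)(b-t)/(ab)\;,\qquad(e^{t-a}-1)(1-e^{t-b})\;.
\]
The infimum of $\Lambda_n/\omega_\tau$ is at $t=b$ in the first case and at $t=a$ in
the second. Finally, the factors $t(t-a)$ and $(b-t)(t+b-a)$ have the constant sum
$b(b-a)$. The square root in \eqref{eq:Lambda} therefore has maximum $b(b-a)/2$.
\end{proof}

In these two examples \eqref{eq:var} reads $v_N\le KN\rho^{2N}$, so one may simply
take $m_n=\lfloor(\log n-\sqrt{\log n})/(2\log\rho)\rfloor$. For the interval
$[1,4]$ used in the simulations of \cite{RR}, and for the class of their
Example 1(a), we find $A_\tau\approx0.294$, whereas their Theorem 1 requires
$A<0.221$. For Gamma shape mixtures, the corollary shows that the factor
$\log\log n$ in their upper bound can be removed.

\section{Compactly Supported Scale Families}\label{sec:scale}

\subsection{The Logarithmic Rate Is Never Sharp}
The following result answers the question raised in \cite[Section 5.5]{RR}.

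\begin{theo}\label{th:scale}
Let $0<a<b$ and $\pi_t(x)=t^{-1}\pi_1(x/t)$, where $\pi_1$ is any density with
bounded support in $\R_+$. Then
$R_n(\cC_\tau(\alpha,C))=o((\log n)^{-2\alpha})$ for every admissible class.
\end{theo}
\begin{proof}
Let $\psi(t)=\beta\log t+\beta'$, $\beta>0$, be the chart which is affine in
$\log t$, and let $w=1$ and $\lambda=\log n$. Fix $A>0$. We show that, for large
$n$ and all $j\le A\lambda$, there is a $g$ with
\begin{equation}\label{eq:goal}
|g|\le n^{1/3}\;,\qquad\sup_t|\pi_t(g)-T_j(\psi(t))|<n^{-1/10}\;.
\end{equation}
Then Assumption~\ref{ass:U} holds with $N_n=A\log n$. As $A$ is arbitrary,
Theorem~\ref{th:upper} gives the result.

Suppose that \eqref{eq:goal} has no solution. By the Hahn--Banach theorem in
$C[a,b]$, there is a signed measure $\nu$ on $[a,b]$, of total variation $1$, such
that $\pi_\nu=\int\pi_t\,\nu(dt)$ satisfies
\begin{equation}\label{eq:HB}
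1\ge\int T_j(\psi)\,d\nu\ge n^{1/3}\|\pi_\nu\|_{L^1}+n^{-1/10}\;.
\end{equation}
Let $F(z)=\int e^{iz\psi}d\nu$, and let $\phi$ be the characteristic function of
$\beta\log Y$, where $Y$ has density $\pi_1$. On $\R$ we have
$|F\phi|\le\|\pi_\nu\|_{L^1}\le n^{-1/3}$.

We recall two facts on a nonzero bounded holomorphic function $H$ in a half-plane
\cite[Chapter III]{Ko}. The function $|\log|H(\xi)||/(1+\xi^2)$ is integrable on
the boundary line, and $\log|H|$ is at most the Poisson integral of its boundary
values. Since $\log Y$ is bounded above, the first fact applies to $\phi$. Let
$d\in(0,1)$ be a constant to be chosen, $\Xi=2\lambda/d$, and
$S=\{|\xi|\le2\Xi:|\phi(\xi)|<n^{-1/12}\}$. The Lebesgue measure of $S$ is at most
\[
2\sqrt\lambda+\frac{12(1+4\Xi^2)}{\lambda}
\int_{|\xi|>\sqrt\lambda}\frac{|\log|\phi(\xi)||}{1+\xi^2}\,d\xi=o(\lambda)\;.
\]
We have $|F|\le n^{-1/4}$ on $[-2\Xi,2\Xi]\setminus S$, and $|e^{iz}F(z)|\le1$ for
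$\Im z\ge0$. Put $y=\lambda/100$. For $|\xi|\le\Xi$, the Poisson kernel at
$\xi+iy$ gives mass $o(1)$ to $S$, and mass at most $1/100$ to the complement of
$[-2\Xi,2\Xi]$. By the second fact, for large $n$,
\begin{equation}\label{eq:Fsmall}
|F(\xi+iy)|\le e^y\,n^{-(0.99-o(1))/4}\le n^{-1/5}\;,\qquad|\xi|\le\Xi\;.
\end{equation}

To express $T_j$ through these values, define
\[
\chi(z)=\frac{\sqrt\lambda}{d\sqrt\pi}\int_{-1-d}^{1+d}e^{-\lambda(z-x)^2/d^2}dx\;,
\qquad G(z)=T_j(z)\,e^{yz}\chi(z)\;.
\]
Then $|1-\chi|\le1/n$ on $[-1,1]$. Let $z=x+iv$ with $|v|\le d$, and put
$p=(|x|-1-d)_+/d$. We have $|\chi(z)|\le n^{v^2/d^2-p^2}$. The distance from $z$ to
$[-1,1]$ is at most $d(2+p)$, so $|T_j(z)|\le\exp(Kj\sqrt{d(2+p)})$ with an absolute
constant $K$. Choosing $d$ small enough in terms of $A$, we get
\[
|G(z)|\le n^{1/50+v^2/d^2-p^2/2}\;.
\]
Integrating along the lines $v=0$ and $v=\pm d$, we find that the Fourier transform
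of $G$ satisfies $|\hat G(\xi)|\le Kn^{1/50}\min(1,ne^{-d|\xi|})$. By Fourier
inversion,
\[
\int(T_j\chi)(\psi)\,d\nu=\frac1{2\pi}\int\hat G(\xi)F(\xi+iy)\,d\xi\;.
\]
Use \eqref{eq:Fsmall} for $|\xi|\le\Xi$ and $|F(\xi+iy)|\le n^{1/100}$ otherwise.
This gives
\[
\Big|\int T_j(\psi)\,d\nu\Big|\le n^{-1}+K\lambda n^{1/50-1/5}+Kn^{3/100-1}
=o(n^{-1/10})\;,
\]
uniformly in $j$ and $\nu$. This contradicts \eqref{eq:HB} for large $n$.
\end{proof}

\subsection{Minimax Rate for Beta Mixtures}
The true rate depends on $\pi_1$. We do not determine it in general, but we do so
for Example 3. The same proof covers Example 4.

\begin{theo}\label{th:beta}
Consider Example 3, or Example 4 with $k=1$. For all $\alpha>0$ and
$C>(b-a)^{-1/2}$,
\[
R_n(\cC(\alpha,C))\asymp n^{-\alpha/(\alpha+2k)}\;.
\]
\end{theo}
\begin{proof}
Let $m=\lceil n^{1/(2\alpha+4k)}\rceil$, and let $(P_j)_{j\ge0}$ be the orthonormal
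Legendre polynomials of $[a,b]$.

\smallskip\noindent\textit{Upper bound.} In Example 3, let $F=t^kP_j$ on $[a,b]$.
Extend it to $[0,a]$ by the polynomial of degree less than $2k$ which has the same
derivatives of order less than $k$ at $a$ and vanishes to order $k$ at $0$. Put
$g_j=F^{(k)}/k!$. In Example 4, let $F=P_j$ on $[a,b]$ and $F=P_j(b)$ on
$(b,\infty)$, and put $g_j=F-F'$. Integration by parts gives $\pi_t(g_j)=P_j(t)$ in
both cases. The densities $\pi_t$ are uniformly bounded, and the derivatives of
$P_j$ of order less than $k$ are bounded by $K\|P_j\|_{H^k[a,b]}$. Hence
$\pi_t(g_j^2)\le K\|P_j\|_{H^k[a,b]}^2$.

Let $\partial$ denote differentiation on $V_m$. As
$\|P_j'\|^2=4(b-a)^{-2}j(j+1)(j+\frac12)$, its Hilbert--Schmidt norm is at most
$Km^2$. This norm is submultiplicative, so
\[
\sum_{j<m}\|P_j\|_{H^k[a,b]}^2=\sum_{i=0}^k\|\partial^i\|_{\mathrm{HS}}^2
\le Km^{4k}\;.
\]
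The estimator $\sum_{j<m}n^{-1}\sum_ig_j(X_i)P_j$ thus has MISE at most
$C^2m^{-2\alpha}+Km^{4k}/n\le Km^{-2\alpha}$.

\smallskip\noindent\textit{Lower bound.} Let $t_0=a$ in Example 3 and $t_0=b$ in
Example 4. Fix a nonzero $H\in C_c^\infty(0,1)$ with $\int H=0$. For a small $c>0$,
put
\[
\eta(t)=c\,m^{1-\alpha-2k}H(m^2|t-t_0|)\,\mathbf 1_{[a,b]}(t)\;.
\]
Let $h=(-t)^k\eta^{(k)}/k!$ in Example 3 and $h=\eta+\eta'$ in Example 4.
Integration by parts gives $\pi_h=\eta$. In particular $\int h=0$. Moreover
$\|h\|\asymp cm^{-\alpha}$ and $\|\eta\|^2\le Kc^2m^{-2\alpha-4k}\le Kc^2/n$, with
constants independent of $c$. To ensure positivity, choose a fixed smooth $B\ge0$,
vanishing on $[2,\infty)$, such that
$h_+(t)=cm^{1-\alpha}B(m^2|t-t_0|)\ge|h(t)|$ on $[a,b]$.

The functions $u=h_+\pm h$ are supported within $2m^{-2}$ of $t_0$, and
$\|u^{(i)}\|_\infty\le K_i\,cm^{1-\alpha+2i}$ for all $i$. The Legendre operator
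$\mathcal Du=-((t-a)(b-t)u')'$ preserves the support and multiplies these bounds by
$O(m^2)$. Hence $\|\mathcal D^iu\|\le K_i\,cm^{2i-\alpha}$. This operator is
symmetric on $C^\infty[a,b]$, and $\mathcal DP_j=j(j+1)P_j$. Taking
$2i\ge\alpha$, we obtain for all $j\ge1$
\[
\dist(u,V_j)\le Kc\,m^{-\alpha}\min\big(1,(m/j)^{2i}\big)\le Kc\,j^{-\alpha}\;.
\]
For small $c$ and large $n$, the functions
\[
f_\pm=f_0\pm h\;,\qquad f_0=\frac{1-\int h_+}{b-a}+h_+\;,
\]
therefore belong to $\cC(\alpha,C)\cap\H_1$. Since $f_0\ge1/(2(b-a))$, we have
$\pi_{f_0}\ge1/K$ on the support of $\eta$. Thus
$\int\pi_h^2/\pi_{f_0}\le Kc^2/n$. For small $c$, Lemma~\ref{lem:two} gives
$R_n(\cC(\alpha,C))\ge c^2m^{-2\alpha}/K$.
\end{proof}

This rate is slower than the usual deconvolution rate
$n^{-2\alpha/(2\alpha+2k+1)}$. The reason is that $\cC(\alpha,C)$ allows features
of width $m^{-2}$ at the endpoints. In contrast with Theorem~\ref{th:main}, we
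claim here neither a sharp constant nor adaptation to $\alpha$.

\begin{remark}
The lower bounds of \cite{RR} are stated on classes $\tilde\cC(\alpha,C)$ defined
by weighted moduli of smoothness. By \cite[Theorem 2]{RR},
$\cC(\alpha,C_1C)\subset\tilde\cC(\alpha,C)\subset\cC(\alpha,C_2C)$ for some
constants $C_1,C_2>0$. For affine $\tau$, our alternatives $f_\pm$ can be taken as
perturbations of the uniform density, and these perturbations may be shrunk by a
constant factor. All the rates above therefore hold on $\tilde\cC(\alpha,C)$ as
well, for every $\alpha>0$ and $C>(b-a)^{-1/2}$.
\end{remark}

\appendix
\section{Technical Results}

\begin{lem}\label{lem:approx}
Let $\psi$ and $\tau$ be charts, $w$ a smooth positive weight, $U_N=U_N(\psi,w)$
and $\eps\in(0,1)$.
\begin{enumerate}[(i)]
\item If $u=\sum_{j<N}c_j\varphi_j$, then
\[
\sum_jc_j^2\le KN^2\|u\|^2\;,\qquad
\|u\|^2\le KN^2\sum_{j<N}\langle u,\varphi_j\rangle^2\;,
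\]
and $\|u^{(s)}\|_\infty\le K_sN^{2s+1}\|u\|$ for all $s\ge0$.
\item We have $\dist(\chi T_k(\tau),U_N)=O(N^{-\infty})$, uniformly over $\chi$ in a
bounded subset of $C^\infty[a,b]$ and over integers $k\ge0$ such that
$k\,\omega_\tau/\omega_\psi\le(1-\eps)N$ on the support of $\chi$.
\item The functions $\cos\xi t$ and $\sin\xi t$ lie within $O(N^{-\infty})$ of
$U_N$, uniformly in $|\xi|\le(1-\eps)N\inf\omega_\psi$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Let $P=\sum c_jT_j$. The inequalities of Nikolskii and Markov
\cite[Chapter 4]{DL} read $\|P\|_\infty\le KN\|P\|_{L^2[-1,1]}$ and
$\|P'\|_\infty\le N^2\|P\|_\infty$. They give the last bound. They also give the
first, since $\sum c_j^2\le2\|P\|_\infty^2$ by Parseval's identity. The second
bound follows from the first and from
$\|u\|^2=\sum c_j\langle u,\varphi_j\rangle$.

(ii) and (iii). Put $t(\theta)=\psi^{-1}(\cos\theta)$. This function is smooth,
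even and $2\pi$-periodic, and $|t'(\theta)|=1/\omega_\psi(t(\theta))$. Let
$F=\tau\circ\psi^{-1}$. The function $Q(x)=(1-F(x)^2)/(1-x^2)$ is smooth and
positive on $[-1,1]$. Hence
\[
F(\cos\theta)+i\sin\theta\sqrt{Q(\cos\theta)}=e^{iS(\theta)}
\]
for a smooth real function $S$, and $|S'|=(\omega_\tau/\omega_\psi)(t(\theta))$.

Let $u$ be the function to be approximated. Then $(u/w)(t(\theta))$ is the real or
imaginary part of the periodic function $Ae^{i\Psi}$. Here
$A=(\chi/w)(t(\cdot))$ and $\Psi=kS$ in (ii), while $A=1/w(t(\cdot))$ and
$\Psi=\xi t(\cdot)$ in (iii). The periodic functions $A$ and $\Psi'/N$ stay in a
bounded subset of $C^\infty$, and $|\Psi'|\le(1-\eps)N$ on the support of $A$. For
$|j|\ge N$ we thus have $|\Psi'-j|\ge\eps|j|$ on this support. Repeated integration
by parts shows that the $j$-th Fourier coefficient of $Ae^{i\Psi}$ is
$O(|j|^{-\infty})$. So $(u/w)(t(\theta))$ is uniformly within $O(N^{-\infty})$ of
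its Fourier sum of order $N-1$. As the function is even, this sum is a polynomial
in $\cos\theta$ of degree less than $N$.
\end{proof}

\begin{lem}\label{lem:f0}
If $C>C_\tau(\alpha)$, there is a $C'<C$ such that $\cC_\tau(\alpha,C')$ contains a
density which is smooth and positive on $[a,b]$.
\end{lem}
\begin{proof}
Take $f\in\cC_\tau(\alpha,C'')\cap\H_1$ with $C''<C$. Let $(P_j)$ be the orthonormal
Legendre polynomials of $[-1,1]$. The functions $e_j=|\tau'|^{1/2}P_j(\tau)$ form an
orthonormal basis of $\H$, and the first $m$ of them span $V_m^\tau$. For
$0<\varrho<1$, the function $f_\varrho=\sum_j\varrho^j\langle f,e_j\rangle e_j$ is
therefore smooth and belongs to $\cC_\tau(\alpha,C'')$. The kernel
$\sum_j\varrho^jP_j(x)P_j(y)$ is positive, being a multiple of an average of the
Poisson kernel of the unit ball of $\R^3$. Hence $f_\varrho>0$. As $\varrho\to1$ we
have $f_\varrho\to f$ in $\H$, so $\int f_\varrho\to1$. The density
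$f_\varrho/\int f_\varrho$ has the required properties for $\varrho$ close to $1$.
\end{proof}

\end{document}
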